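\documentclass[amsmath,amssymb,aps,preprint,nofootinbib]{revtex4-2}
\usepackage{mathrsfs}
\usepackage{slashed}
\newcommand{\Lgr}{\mathscr{L}}
\newcommand{\covD}{\mathscr{D}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Vacuum stability and fixed points of QCD$_3$ at large $N_f$\\
for any gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We study three-dimensional Chern-Simons-matter theories with a large
number $N_f$ of flavors and level proportional to $N_f$, for any compact gauge
group $G$ and irreducible matter representation $R$. We obtain the $\beta$
functions of the marginal couplings of the tricritical bosonic and Gross-Neveu
theories at order $1/N_f$, exactly in the couplings and in $\kappa\propto k/N_f$.
Their fixed points with a stable vacuum were previously classified for $G=U(1)$.
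We show that an infrared-attractive tricritical CFT with a stable vacuum exists
for every $\kappa$ if and only if $(\dim R)^2>4\dim G+1$, and we find all the
windows in $\kappa$ for $U(N_c)$ with fundamental matter. The Gross-Neveu theory
has no stable CFT for $0.180\le|\kappa|\le0.273$, whatever the group. For the
$U(N_c)$ theory with three sextic couplings we find an exact stable and
attractive fixed point at $k=0$ for all $N_c$. We also show that the stability
bounds hold against inhomogeneous condensates and gauge fields.
\end{abstract}

\maketitle

\section{Introduction}

Gauge theories with many charged flavors are among the few non-supersymmetric
models in three dimensions whose fixed points can be followed analytically. Let
$G$ be a compact connected group of dimension $D$. We take $N_f$ complex scalars
or two-component Dirac fermions in an irreducible representation $R$ of
dimension $n$, faithful on the Lie algebra. At low energies the Yang-Mills term
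drops out, and the Euclidean Lagrangian is
\begin{equation}
\Lgr=\frac{iN_f\kappa}{4\pi}\tr_R\Big(a\wedge da+\frac{2i}{3}\,a\wedge a\wedge a\Big)
+\Lgr_{\rm matter}\,.
\end{equation}
For $U(N_c)$ or $SU(N_c)$ with fundamentals, $\kappa=k/N_f$. We send
$N_f\to\infty$ at fixed $G$, $R$ and $\kappa$, and impose invariance under
$U(N_f)$. If the theory has a scalar of dimension one, its cube is classically
marginal. A CFT then requires a zero of the corresponding $\beta$ function at
which the vacuum is stable.\footnote{``Stable'' always refers to the vacuum: the
effective potential is positive away from the origin. A fixed point is
``attractive'' if all classically marginal operators are irrelevant there, and
``repulsive'' if the only such operator is relevant.}

Di Pietro, Lauria and Niro solved this problem for $G=U(1)$~\cite{DLN}, using the
$\beta$ functions of refs.~\cite{DLN20,DLN23}; see also ref.~\cite{SS}. They found
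that tricritical QED$_3$ has a stable attractive fixed point only for
$|\kappa|<\pi/(8\sqrt3)$, and that Gross-Neveu QED$_3$ has no stable fixed point
for $0.162\lesssim|\kappa|\lesssim0.273$. Their stability test uses constant
condensates. For non-abelian groups, the large-$N_f$ dimensions of bilinears are
known~\cite{Hikami,ABR}. The marginal couplings have been studied in other
regimes: without gauge fields~\cite{Pisarski,KP}, at weak coupling~\cite{BR}, and
for $N_c\gg N_f$~\cite{AJM,AFM}. Benvenuti and Khachatryan suggested that bosonic
QCD$_3$ always has an attractive tricritical fixed point~\cite{BK}. To our
knowledge, the non-abelian $\beta$ functions at large $N_f$ have not been computed.

Here we compute them and carry out the stability analysis for arbitrary $G$ and
$R$. We read them off from the logarithmic divergence of the $1/N_f$ correction
to the effective potential, a method used for the ungauged sextic model in
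refs.~\cite{OSW,KSU}. Only one-loop bubbles in a constant background are needed.
The main results are the $\beta$ functions \eqref{betaw}, \eqref{beta3} and
\eqref{betau}, the criterion \eqref{criterion}, and the windows in
tables~\ref{tabB} and~\ref{tabF}. The appendix extends the stability test to
arbitrary field configurations, which strengthens ref.~\cite{DLN} in the abelian
case too.

The bosonic and fermionic theories respond differently to the gauge group. The
bosonic theories acquire a new attractive window, and for large enough
representations every gap in $\kappa$ closes. The fermionic gap never closes.

We take $\kappa\ge0$ without loss of generality, and use
\begin{equation}
t=\frac{8\kappa}{\pi}\,,\qquad z=\frac1{1+it}\,,\qquad \xi=\frac4{1+t^2}\,,
\end{equation}
so that $\re z=\xi/4$, $\re z^2=\xi(\xi-2)/8$ and $\re z^3=\xi^2(\xi-3)/16$.

\section{Bosonic theories}

\subsection*{Effective potential}

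A flavor-invariant potential depends only on the Hermitian $n\times n$ matrix
$\rho=\phi^m\phi^{\dagger m}/N_f$. Introducing a matrix Lagrange multiplier
$\sigma$, we write
\begin{equation}
\Lgr_{\rm matter}=|\covD_\mu\phi^m|^2+\phi^{\dagger m}\sigma\phi^m
+N_f\big(W(\rho)-\tr\sigma\rho\big)\,.
\end{equation}
Consider a constant diagonal background, with $\sigma_i=m_i^2$, $m_i\ge0$, and a
classical scalar field for which $\phi^m\phi^{\dagger m}=N_f\,{\rm diag}(v_i^2)$.
Integrating out the scalars gives the potential $N_fV_0$, where
\begin{equation}
V_0=\sum_i\Big(m_i^2v_i^2-\frac{m_i^3}{6\pi}\Big)-\tr\sigma\rho+W(\rho)\,.
\end{equation}
The gap equations are
\begin{equation}\label{gap}
m_iv_i=0\,,\qquad \rho_i=x_i\equiv v_i^2-\frac{m_i}{4\pi}\,,\qquad \sigma=W'(\rho)\,.
\end{equation}
As in ref.~\cite{DLN}, we maximize over $\sigma$, whose contour is imaginary, and
minimize over $v$. With $\rho_-=(|\rho|-\rho)/2$, the extremum is at
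$\sigma=16\pi^2\rho_-^2$, and it equals
\begin{equation}\label{VB}
V(\rho)=W(\rho)+\frac{16\pi^2}{3}\tr\rho_-^3\,.
\end{equation}

The next order comes from Gaussian fluctuations of $\sigma$, $\rho$ and $a$. We use
Landau gauge. The ghosts then do not see the background, and the scalar-vector
mixing, being proportional to $p_\mu$, drops out. The cubic gauge vertices do not
enter because $a=0$ in the background. Hence
\begin{equation}\label{V1}
V_1=\int^\Lambda\!\frac{d^3p}{(2\pi)^3}\Big[\frac12\Tr\log(1+UB)
+\re\Tr\log\Big(\Pi+\frac{i\kappa p}{2\pi}\Big)\Big]\,.
\end{equation}
Here $U=W''(\rho)$ is the Hessian with respect to the metric $\tr\delta\rho^2$.
The first trace runs over Hermitian matrices. The second runs over the Lie
algebra, with generators orthonormal under $\tr_R$, and the real part combines
the two helicities. On the matrix element $(ij)$, the scalar bubble and the
transverse polarization are
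\begin{align}
B_{ij}&=\frac1{4\pi p}\arctan\frac p{m_i+m_j}
+\frac{v_i^2}{p^2+m_j^2}+\frac{v_j^2}{p^2+m_i^2}\,,\\
\Pi_{ij}&=x_i+x_j+\frac1{2\pi}\int_0^1\!d\tau\,
\sqrt{\tau(1-\tau)p^2+\tau m_i^2+(1-\tau)m_j^2}\,.
\end{align}
The term $x_i+x_j$ is the seagull diagram.

Define $X=x_i+x_j$, $\Sigma=\sigma_i+\sigma_j$ and $Y=\sigma_ix_i+\sigma_jx_j$.
At large momentum,
\begin{align}
B&=\frac1{8p}+\frac X{p^2}+O(p^{-4})\,,\qquad
B_{ii}=\frac1{8p}+\frac{2x_i}{p^2}-\frac{8\sigma_ix_i}{3p^4}+\dots\,,\\
\Pi&=\frac p{16}+X+\frac{\Sigma}{8p}+\frac{4Y}{3p^2}+O(p^{-3})\,.
\end{align}
We dropped terms $\sigma_iv_i^2$, which vanish by the first gap equation and only
renormalize $\phi$. Keeping $v\neq0$ makes $x$ and $\sigma$ independent variables,
so their appearance in these expansions is unambiguous.

Power divergences of \eqref{V1} are absorbed in the tuning of relevant couplings.
The logarithm comes from $\int^\Lambda d^3p\,(2\pi p)^{-3}=\log\Lambda/2\pi^2$,
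and the coefficient of $p^{-3}$ in $\log(1+r_1/p+r_2/p^2+r_3/p^3)$ is
\begin{equation}\label{logcoef}
r_3-r_1r_2+\tfrac13r_1^3\,.
\end{equation}
The sum $N_fV_0+V_1$ must not depend on $\Lambda$. Therefore
$\beta_W=\Lambda\,dW/d\Lambda$, multiplied by $\pi^2N_f$, receives $-1/4$ times
\eqref{logcoef} from each scalar mode, and $-1/2$ times its real part from each
generator. For the scalars $(r_1,r_2,r_3)=(U/8,\,UX,\,0)$, and for the gauge field
$(r_1,r_2,r_3)=z\,(16X,\,2\Sigma,\,64Y/3)$. This gives
\begin{align}\label{master}
\pi^2N_f\,\beta_W={}&-\frac{\Tr U^3}{6144}+\frac{\Tr U^2X}{32}\nonumber\\
&+\sum_{\rm generators}\Big[2\xi(\xi-2)X\Sigma-\frac83\,\xi\,Y
-\frac{128}3\,\xi^2(\xi-3)X^3\Big]\,.
\end{align}
On the right we set $x=\rho$ and $\sigma=W'(\rho)$. Terms proportional to the gap
equations are field redefinitions, and the on-shell potential is gauge
independent. We use \eqref{master} in two cases where $\Pi$ is diagonal on the Lie
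algebra: any $G$ with a background proportional to the identity, and $U(N_c)$ with
any background, where the generators are labelled by all pairs $(ij)$.

If the quartic coupling of a scalar channel flows to its critical value, that
channel has no $\delta\rho$, and $\log(1+UB)$ is replaced by $\log B$. In a
background proportional to the identity, $(r_1,r_2,r_3)=(16x,\,0,\,-64\sigma x/3)$.
Each critical channel thus contributes to $\pi^2N_f\beta_W$ the amount
\begin{equation}\label{critchannel}
\frac{16}3\,\sigma x-\frac{1024}3\,x^3\,.
\end{equation}

\subsection*{Tricritical QCD}

A tricritical point is reached by two tunings. We tune the mass and the coupling
$(\tr\rho)^2$, and let the quartic couplings of the $M=n^2-1$ traceless components
of $\rho$ flow to criticality. The traceless part of $\sigma$ is then a
Hubbard-Stratonovich (HS) field of dimension two, which imposes
$\rho=x\,\mathbf 1$. Since $R$ is irreducible, this field contains no gauge
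singlet, and the only marginal interaction is $W=nhx^3$. This is the large-$N_f$
counterpart of the semi-critical theory of ref.~\cite{AFM}.

Set $h=64w/3$. By \eqref{VB} the vacuum is stable if and only if
$0<h<16\pi^2/3$, that is,
\begin{equation}\label{boundB}
0<w<w_m\equiv\pi^2/4\,.
\end{equation}
The singlet mode has $U=6hx$, and $\sigma=3hx^2$. Adding this mode, $M$ copies of
\eqref{critchannel}, and $D$ generators, we find
\begin{equation}\label{betaw}
\beta_w=\frac{16}{\pi^2nN_f}P(w)\,,\qquad
P(w)=f(w)+M(w-1)+D(\alpha w-c)\,,
\end{equation}
where
\begin{equation}
f(w)=3w^2-w^3\,,\qquad \alpha=\tfrac12\xi(3\xi-8)\,,\qquad c=\xi^2(\xi-3)\,.
\end{equation}
The coefficient of $\sigma x$ gives the anomalous dimension of the singlet,
\begin{equation}\label{gammaB}
\gamma_{\phi^\dagger\phi}=\frac{16\,(M+D\alpha)}{3\pi^2nN_f}\,.
\end{equation}

Each term can be checked. For $n=D=1$, eqs.~\eqref{betaw} and \eqref{gammaB}
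reproduce ref.~\cite{DLN}. The term \eqref{critchannel} matches the contribution
of the bulk scalar to eq.~(2.26) of ref.~\cite{DLN23} at $g\to\infty$, where that
scalar acts as an HS field (their $N_f$ and $h$ are our $2N_f$ and $h/2$). Making
the singlet critical too, for $U(N_c)$ at $\kappa=0$, gives the known exponent
$\nu=1-48N_c/(\pi^2N_f)$~\cite{Hikami}.

Let us now locate the zeros. The cubic $P$ tends to $\pm\infty$ as
$w\to\mp\infty$. So if $P(0)<0<P(w_m)$, exactly one zero obeys \eqref{boundB}, and
it is attractive. The two values are
\begin{equation}\label{ends}
P(0)=-M-Dc\,,\qquad P(w_m)=f(w_m)+M(w_m-1)+Dq\,,
\end{equation}
with $f(w_m)\simeq3.242$, $w_m-1\simeq1.467$, and
\begin{equation}
q(\xi)=-\xi^3+\Big(3+\frac{3\pi^2}8\Big)\xi^2-\pi^2\xi\,.
\end{equation}
On $0\le\xi\le4$ we have $c\ge c(2)=-4$ and $q>-4.2$. The minimum of $q$ is at
$\xi\simeq0.93$, and $q>0$ for $\xi>2.19$. Three general statements follow.

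First, $c$ and $q$ are positive for $\xi>3$. \emph{For $\kappa<\pi/(8\sqrt3)$,
every $G$ and $R$ give exactly one stable fixed point, and it is attractive.}
The abelian window is therefore common to all groups.

Second, $c=q=0$ at $\xi=0$. \emph{For $n\ge2$ there is a stable attractive fixed
point at all sufficiently large $\kappa$.} This window is absent in QED$_3$.%
\footnote{At $\xi=0$ the gauge field decouples and $P(0)<0<P(1)$. With color and
flavor exchanged, this is the semi-critical singlet theory of ref.~\cite{AFM} at
zero 't~Hooft coupling. There an attractive fixed point was found for
sufficiently many flavors, with the threshold undetermined. Eq.~\eqref{betaw}
shows that two flavors suffice.}

Third, \emph{a stable attractive fixed point exists for every $\kappa$ if and only
if}
\begin{equation}\label{criterion}
(\dim R)^2>4\dim G+1\,.
\end{equation}
This condition is $M>4D$. If it holds, then $P(0)<0$ because $c\ge-4$, and
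$P(w_m)>0$ because $4(w_m-1)>4.2$. Conversely, let $M\le4D$ and take $\xi=2$, that
is $\kappa=\pi/8$. Then $P=f(w)+M(w-1)+D(4-2w)$. For $0<w\le1$ this is at least
$f(w)+2Dw>0$, and for $1\le w\le2$ it is manifestly positive. Since $P$ is concave
for $w>1$, any zero with $w>2$ is repulsive. This proves the claim. The criterion
is met, for example, by $SU(2)$ with spin at least $3/2$ and by the adjoint of
$SU(N_c)$ with $N_c\ge3$.

Fundamentals of $U(N_c)$ violate \eqref{criterion}, and we now find all their
windows for $n=N_c\ge2$. Since $D=n^2$, eq.~\eqref{ends} becomes
\begin{equation}
P(0)=-n^2\big(1-n^{-2}+c\big)\,,\qquad P(w_m)=n^2(q+q_0)\,,
\end{equation}
with $q_0\simeq1.467+1.775/n^2$. On $[0,4]$, the first expression vanishes at
$\xi_1\in(2.87,2.92)$ and $\xi_3\in(0.55,0.66)$, and is positive in between. The
second vanishes at $\xi_2\in(1.79,1.90)$ and $\xi_5\in(0.16,0.23)$, and is
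negative in between. There are four ranges to consider.
\begin{itemize}
\item For $\xi>\xi_1$ we have $P(0)<0<P(w_m)$, so there is one stable zero, and it
is attractive.
\item For $2\le\xi\le\xi_1$, the linear function $P-f$ is non-negative at $w=0$.
At $w_m$ it equals $n^2(w_m-1+q)-(w_m-1)$, which is positive because
$q\ge q(2)>-0.94$. As $f>0$ on $(0,w_m)$, there is no stable zero.
\item For $0.55\le\xi\le2$ we have $\alpha<-1.74$. Since $f'\le3$, this gives
$P'<2-0.74\,n^2<0$. A stable zero exists exactly for $\xi_3<\xi<\xi_2$, and it is
repulsive.
\item For $\xi\le0.55$ we have $P(0)<0$. At a stationary point,
$P=w^2(2w-3)+P(0)$, which is negative if $w\le3/2$. The existence of zeros in
$(0,w_m]$ is thus decided by the maximum of $P$ on $[3/2,w_m]$. On that interval
\[
n^{-2}\partial_\xi P=(3\xi-4)w+3\xi(2-\xi)\le10.5\,\xi-6<0\,.
\]
The maximum is positive at $\xi=0$ and negative at $\xi=0.55$, so it vanishes at a
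unique $\xi_4\ge\xi_5$. A stable attractive zero exists exactly for $\xi<\xi_4$. A
stable repulsive zero accompanies it when $P(w_m)<0$, that is, for $\xi>\xi_5$.
\end{itemize}
Let $\kappa_i=\frac\pi8\sqrt{4/\xi_i-1}$. \emph{The stable fixed points for
$U(N_c)$ with $N_c\ge2$ are an attractive one for $\kappa<\kappa_1$ or
$\kappa>\kappa_4$, and a repulsive one for $\kappa_2<\kappa<\kappa_3$ or
$\kappa_4<\kappa<\kappa_5$.}

The last interval is empty when $P'(w_m)\ge0$ at $\xi_5$, which means
$n^2(1+\alpha)-1\ge-f'(w_m)\simeq3.46$. This holds for all $N_c\ge4$, where
$\xi_5<0.182$ and $\alpha>-0.679$. It fails for $N_c=2,3$, where the two branches
merge at $\kappa_4$ in a stable double zero. The endpoints are listed in
table~\ref{tabB}.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccccc}
$N_c$&$\kappa_1$&$\kappa_2$&$\kappa_3$&$\kappa_4$&$\kappa_5$\\\hline
2&0.240&0.435&0.980&1.444&1.599\\
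3&0.243&0.424&0.926&1.725&1.743\\
4&0.244&0.420&0.909&1.800&1.800\\
$\infty$&0.245&0.415&0.889&1.880&1.880
\end{tabular}
\end{ruledtabular}
\caption{Endpoints of the windows of tricritical $U(N_c)$ QCD$_3$. The last row is
the limit $N_f\gg N_c\gg1$.}
\label{tabB}
\end{table}

\subsection*{Multicritical QCD}

For $U(N_c)$ with fundamentals we can also tune $\tr\rho^2$ to zero. All
components of $\rho$ then have dimension one, as in the regular-boson theory of
ref.~\cite{AFM}. Writing $\rho=s\mathbf 1+A$ with $A$ traceless, the marginal
interactions are
\begin{equation}
W=\frac{64}3\big(nw_0s^3+3w_1s\tr A^2+w_2\tr A^3\big)\,.
\end{equation}
The last one is absent for $n=2$. If all $w_i$ equal $w$, then $W=h\tr\rho^3$ with
$h=64w/3$.

In an orthonormal basis of the singlet $0$ and traceless matrices $a,b$, the
Hessian is $U=64H$, with
\begin{equation}
H_{00}=2w_0s\,,\qquad H_{0a}=\frac{2w_1A_a}{\sqrt n}\,,\qquad
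H_{ab}=2w_1s\,\delta_{ab}+w_2\hat A_{ab}\,.
\end{equation}
Here $\hat A$ is the anticommutator with $A$, projected onto traceless matrices.
The unprojected anticommutator has eigenvalues $A_i+A_j$. Removing its singlet
row and column gives $\Tr\hat A=0$, $\Tr\hat A^2=(2n-8/n)\tr A^2$ and
$\Tr\hat A^3=(2n-24/n)\tr A^3$. Using also $A_a\hat A_{ab}A_b=2\tr A^3$, we get
\begin{align}
\Tr H^3={}&8\big[w_0^3+(n^2-1)w_1^3\big]s^3
+\frac{12}n\big[(n^2-4)w_1w_2^2+2w_0w_1^2+2w_1^3\big]s\tr A^2\nonumber\\
&+\frac2n\big[(n^2-12)w_2^3+12w_1^2w_2\big]\tr A^3\,.
\end{align}
The operator $X$ equals $H$ at $w_i=1$, so $3\Tr H^2X=\sum_i\partial_{w_i}\Tr H^3$.
In the gauge term of \eqref{master}, the sum over $(ij)$ produces
$\tr\sigma x=3W$ and $\tr\sigma\tr x=ns\,\partial_sW$. Altogether,
\begin{align}
\pi^2N_f\,\beta_W={}&\frac{128}3\big(3\Tr H^2X-\Tr H^3-c\Tr X^3\big)\nonumber\\
&+4n\xi(3\xi-10)\,W+4n\xi(\xi-2)\,s\,\partial_sW\,.
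\end{align}
Let $\epsilon=1/n^2$ and $F(w,w')=w'(2w+w'-ww')$, so that $F(w,w)=f(w)$. Matching
the three structures gives
$(\beta_0,\beta_1,\beta_2)=\frac{n}{\pi^2N_f}(16P_0,\,8P_1,\,4P_2)$, where
\begin{align}\label{beta3}
P_0&=\epsilon f(w_0)+(1-\epsilon)f(w_1)+\alpha\,w_0-c\,,\nonumber\\
P_1&=(1-4\epsilon)F(w_1,w_2)+2\epsilon F(w_0,w_1)+2\epsilon f(w_1)
+2\xi(\xi-3)\,w_1-c\,,\\
P_2&=(1-12\epsilon)f(w_2)+12\epsilon F(w_2,w_1)+\xi(3\xi-10)\,w_2-c\,.\nonumber
\end{align}

At $\kappa=0$ the three linear coefficients are all equal to $8$. The line
$w_0=w_1=w_2=w$ is then preserved by the flow, and on it
\begin{equation}
P_i=f(w)+8w-16=-(w-4)(w^2+w-4)\,.
\end{equation}
Hence, \emph{for every $N_c$, the single-trace potential}
\begin{equation}\label{single}
W=\frac{32(\sqrt{17}-1)}3\,\tr\rho^3
\end{equation}
\emph{is a fixed point at $k=0$, and it is stable and attractive.} Its coupling is
that of tricritical QED$_3$~\cite{DLN20,DLN}. Stability holds because \eqref{VB}
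splits into a sum over the eigenvalues of $\rho$, and each term obeys
\eqref{boundB}. To see that it is attractive, we compute
$\partial_jP_i=8\delta_{ij}+\theta\,\mathsf T_{ij}$, where
$\theta=w(2-w)=(3\sqrt{17}-11)/2\simeq0.68$ and
\begin{equation}
\mathsf T=\begin{pmatrix}3\epsilon&3-3\epsilon&0\\
2\epsilon&1+6\epsilon&2-8\epsilon\\0&24\epsilon&3-24\epsilon\end{pmatrix}.
\end{equation}
For $n\ge3$ the entries are non-negative and each row sums to $3$. For $n=2$ the
same is true of the upper $2\times2$ block, which is all that remains. As
$3\theta<8$, the matrix $\partial_j\beta_i$ is strictly diagonally dominant with a
positive diagonal. By Gershgorin's theorem its eigenvalues have positive real
parts. The fixed point is nondegenerate and strictly stable, so it persists for
small $\kappa$.

It does not stay attractive for all $\kappa$. The off-diagonal derivatives obey
\begin{equation}
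2\epsilon\,\partial_1P_0=3(1-\epsilon)\,\partial_0P_1\,,\qquad
12\epsilon\,\partial_2P_1=(1-4\epsilon)\,\partial_1P_2\,,
\end{equation}
and $\partial_2P_0=\partial_0P_2=0$. So $\partial_j\beta_i$ is similar to a real
symmetric matrix with the same diagonal. An attractive fixed point then needs
$\partial_0P_0=\epsilon f'(w_0)+\alpha>0$, which for $n\ge2$ requires
$\alpha>-3/4$. This fails for $|6\xi-8|\le\sqrt{46}$. \emph{There is no attractive
multicritical fixed point for $0.311\le\kappa\le1.698$ and any $N_c\ge2$.} For
$U(N_c)$ at large $N_f$, the suggestion of ref.~\cite{BK} is thus correct near
$k=0$ and fails in this band.

\section{Fermionic theories}

\subsection*{Gross-Neveu QCD}

The fermionic theory with two relevant deformations has a single gauge-invariant
HS field $\sigma$, of dimension one:
\begin{equation}
\Lgr_{\rm matter}=\bar\psi^m(\slashed{\covD}+\sigma)\psi^m+nN_f\,y\,\sigma^3\,.
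\end{equation}
In the background $\sigma=m$, the leading potential is
$nN_f(ym^3+|m|^3/6\pi)$. With $u=6\pi y$, the vacuum is stable if and only if
$|u|<1$, as for $U(1)$~\cite{DLN}. The gap equation reads
$\chi\equiv-m|m|/2\pi=3ym^2$. The condensate $\chi$ now plays the role that $x$
played for the bosons.

Let $B_0=\arctan(p/2|m|)/4\pi p$. The standard one-loop kernels of the scalar and
of one gauge helicity are
\begin{align}
K&=6ym+(p^2+4m^2)B_0+\frac{|m|}{2\pi}\nonumber\\
&=\frac p8+6ym+\frac{m^2}{2p}+\frac{8m\chi}{3p^2}+\dots\,,\\
\Pi_+&=\frac{|m|}{4\pi}+\frac{p^2-4m^2}2B_0+ip\Big(\frac\kappa{2\pi}-2mB_0\Big)\nonumber\\
&=\frac p{16z}-\frac{im}4-\frac{m^2+8i\chi}{4p}-\frac{8m\chi}{3p^2}+\dots\,.
\end{align}
The sign of the term $2mB_0$ depends on the convention for the $\gamma$ matrices.
Reversing it sends $y\to-y$ and changes none of the windows.

We apply \eqref{logcoef} with the same weights as before. The scalar has
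$(r_1,r_2,r_3)=(48ym,\,4m^2,\,64m\chi/3)$. Each generator has
$(r_1,r_2,r_3)=-z\,(4im,\,4m^2+32i\chi,\,128m\chi/3)$. Therefore
\begin{equation}\label{betaF}
\pi^2nN_f\,\beta_y\,m^3=(48y-9216y^3)\,m^3-\frac{16}3m\chi
-D\Big(\frac{32}3\,b\,m\chi+\frac{16}{3\pi}\,e\,m^3\Big)\,,
\end{equation}
where
\begin{equation}
b=\frac{4(1-2t^2)}{(1+t^2)^2}\,,\qquad e=\frac{\pi t(3-5t^2)}{(1+t^2)^3}\,.
\end{equation}
Using the gap equation, and writing $\lambda=8/\pi^2$, we obtain
\begin{equation}\label{betau}
\beta_u=\frac{32}{\pi^2nN_f}Q(u)\,,\qquad Q(u)=u-\lambda u^3-D(bu+e)\,.
\end{equation}
The coefficient of $m\chi$ in \eqref{betaF} gives
\begin{equation}
\gamma_\sigma=-\frac{16\,(1+2Db)}{3\pi^2nN_f}\,.
\end{equation}
For $n=D=1$ both formulas agree with ref.~\cite{DLN}. For $SU(N_c)$, the gauge part
of $\gamma_\sigma$ is minus the anomalous dimension of $\bar\psi\psi$ in eq.~(2.22)
of ref.~\cite{ABR}, as it should be.

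The zeros depend on the gauge theory only through $D$. At the ends of the
stability interval,
\begin{equation}
Q(-1)=D(b-e)-(1-\lambda)\,,\qquad Q(1)=(1-\lambda)-D(b+e)\,.
\end{equation}
The polynomial $(1+t^2)^3(b-e)=4-3\pi t-4t^2+5\pi t^3-8t^4$ is decreasing for
$t\ge0$, since its derivative has maximum $\simeq-1.78$ there. It vanishes at
$t\simeq0.4582$. Hence $Q(-1)$ changes sign exactly once, from positive to
negative, at some $t_1<0.4583$. There are three ranges to consider.
\begin{itemize}
\item For $t\le1/2$ we have $b\ge1.28$ and $e\ge0$, so $Q$ is decreasing and
$Q(1)<0$. A stable zero exists exactly for $t<t_1$, and it is repulsive.
\item For $1/2\le t<\sqrt{3/5}$ we have $Q(-1)<0$ and $Q(0)<0$. Convexity excludes
zeros in $[-1,0]$. On $[0,1]$, $Q$ is concave in $u$. It also increases with $t$,
because $b'\propto t(t^2-2)$ and $e'\propto3-30t^2+15t^4$ are negative. Its
maximum on $[0,1]$ is negative at $t=1/2$ and positive at $t=\sqrt{3/5}$, so it
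vanishes at a unique $t_2$. Likewise $Q(1)$ vanishes at a unique $t_3\ge t_2$.
There is a stable attractive zero for $t>t_2$, and also a stable repulsive zero if
$t_2<t<t_3$.
\item For $t\ge\sqrt{3/5}$ we have $b<0$ and $e\le0$, so $Q(-1)<0<Q(1)$. There is
one stable zero, and it is attractive.
\end{itemize}
Let $\kappa_i=\pi t_i/8$. \emph{The stable fixed points of Gross-Neveu QCD$_3$ are
an attractive one for $\kappa>\kappa_2$, and a repulsive one for $\kappa<\kappa_1$
or $\kappa_2<\kappa<\kappa_3$.} The last interval is empty when $Q'(1)\ge0$ at
$t_3$, that is, when $De(t_3)\ge2\lambda$. This is guaranteed for $D\ge11$, since
$t_3<0.741$ and so $e(t_3)>0.15$. Otherwise the two branches may merge at
$\kappa_2$ in a stable double zero. Table~\ref{tabF} lists the endpoints.

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{cccc}
$\dim G$&$\kappa_1$&$\kappa_2$&$\kappa_3$\\\hline
1&0.162&0.273&0.283\\
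4&0.175&0.288&0.289\\
9&0.178&0.290&0.290\\
$\infty$&0.180&0.291&0.291
\end{tabular}
\end{ruledtabular}
\caption{Endpoints of the windows of Gross-Neveu QCD$_3$. The first row is the
result of ref.~\cite{DLN}.}
\label{tabF}
\end{table}

For $0\le u\le1$ the function $Q/D=(u-\lambda u^3)/D-bu-e$ decreases with $D$, so
$\kappa_2$ is smallest for $D=1$. We also found $\kappa_1<0.180$ for all $D$.
Therefore \emph{no gauge group gives a stable Gross-Neveu CFT for
$0.180\le\kappa\le0.273$.}

\section{Discussion}

We have extended the large-$N_f$ analysis of ref.~\cite{DLN} from $U(1)$ to every
compact gauge group and irreducible representation. In the bosonic theory the new
ingredient is the set of non-singlet HS fields. They add $M(w-1)$ to the
$\beta$-function polynomial, and so drive the coupling towards $w=1$, well inside
the stability interval. They outweigh the gauge fields at every $\kappa$ precisely
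when there are more than four of them per generator. The Gross-Neveu theory has no
such fields, and its gap in $\kappa$ survives. If the factors of $G$ have
different values of $\kappa$, the terms proportional to $D$ in \eqref{betaw} and
\eqref{betau} are replaced by sums over the factors.

All fixed-point results are at the leading nontrivial order in $1/N_f$, so the
endpoints in the tables will receive $1/N_f$ corrections. For the multicritical
theory we have the full $\beta$ functions, an attractive fixed point near $k=0$,
and an excluded band. We have not classified its fixed points at the remaining
values of $\kappa$.

\appendix*
\section{Inhomogeneous configurations}

The potentials above describe constant condensates with $a=0$. Here we show that,
at order $N_f$, no other configuration has a lower real part of the action. The
tool is a chessboard estimate~\cite{FILS}, closely related to the lattice
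diamagnetic inequalities of ref.~\cite{BFS}. Reflection positivity has recently
been applied to lattice Gross-Neveu models in ref.~\cite{FG}.

Regulate the theory on a cubic lattice with $\ell^3$ sites $r$ and unit spacing,
with arbitrary unitary link variables $g$. Let $Z[\sigma,g]$ be the partition
function of one flavor. For scalars, $Z=1/\det(-\Delta_g+\sigma)$, with Hermitian
matrices $\sigma(r)>0$. For fermions, $Z$ is the Wilson determinant with mass
$\sigma(r)>-1$, Wilson parameter one, and antiperiodic boundary conditions. We
claim that
\begin{equation}\label{chess}
\big|Z[\sigma,g]\big|\le\prod_r Z[\sigma(r),1]^{1/\ell^3}\,,
\end{equation}
where each factor on the right has constant $\sigma$ and trivial links.

Choose a lattice direction $\tau$. Up to a phase, $Z=\Tr\prod_\tau T_\tau\,G_\tau$.
The unitary operator $G_\tau$ implements the links from slice $\tau$ to slice
$\tau+1$. The operator $T_\tau$ is positive and depends only on the fields inside
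slice $\tau$. For scalars, $T_\tau=C^{1/2}e^{-S_\tau}C^{1/2}$, where $C$ is
convolution with $e^{-|\phi-\phi'|^2}$ and $S_\tau$ is the action within the slice.
For fermions this is L\"uscher's transfer matrix~\cite{Luscher}. In the eigenbasis
of $\gamma_\tau$, write the Wilson operator within a slice as
$\left(\begin{smallmatrix}E&J\\-J^\dagger&E\end{smallmatrix}\right)$. Then $T_\tau$
is $\det E$ times the second quantization of
\begin{equation}
\begin{pmatrix}1&0\\-J^\dagger&1\end{pmatrix}
\begin{pmatrix}E^{-1}&0\\0&E\end{pmatrix}
\begin{pmatrix}1&-J\\0&1\end{pmatrix}.
\end{equation}
It is positive because $E\ge1+\sigma>0$, also when the mass depends on the site.

H\"older's inequality for traces now gives
$|Z|\le\prod_\tau(\Tr T_\tau^\ell)^{1/\ell}$. Each $\Tr T_\tau^\ell$ is the partition
function of a configuration in which one slice is repeated and the links along
$\tau$ are trivial. Applying the same step in the other two directions makes
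$\sigma$ constant and all links trivial. This proves \eqref{chess}.

Equivalently, $-\log|Z|\ge\sum_r\omega(\sigma(r))$, where $\omega$ is the
homogeneous one-loop potential on the same lattice. For a large lattice and fields
well below the cutoff, $\omega$ is $-\tr\sigma^{3/2}/6\pi$ for scalars and
$n|\sigma|^3/6\pi$ for fermions, plus a polynomial that is absorbed in the bare
couplings. The Chern-Simons term is a pure phase. The Yang-Mills term and the
action $|\covD\phi|^2+\phi^\dagger\sigma\phi$ of a classical scalar field are
non-negative.

For fermions it follows that $\re S_{\rm eff}$ is at least the sum over sites of the
homogeneous potential. For scalars, the effective action at fixed $\rho(r)$ is a
maximum over $\sigma$. We bound it from below by choosing, at each site, the
$\sigma$ that maximizes the homogeneous problem for $\rho(r)$. This gives
$\re S_{\rm eff}\ge N_f\sum_rV(\rho(r))$, with $V$ as in \eqref{VB}. In both cases
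equality holds for constant fields and trivial links. Thus neither modulated
condensates nor magnetic fields can narrow the windows found above, or those of
ref.~\cite{DLN}, at this order.

\begin{thebibliography}{99}
\bibitem{DLN} L.~Di Pietro, E.~Lauria and P.~Niro, \emph{Vacuum stability, fixed
points, and phases of QED$_3$ at large $N_f$}, arXiv:2301.04611.
\bibitem{DLN20} L.~Di Pietro, E.~Lauria and P.~Niro, \emph{3d large $N$ vector
models at the boundary}, arXiv:2012.07733.
\bibitem{DLN23} L.~Di Pietro, E.~Lauria and P.~Niro, \emph{Conformal boundary
conditions for a 4d scalar field}, arXiv:2312.11633.
\bibitem{SS} G.~W.~Semenoff and R.~A.~Stewart, \emph{Parity violating marginal
deformation of the 3D Gross-Neveu-Thirring model}, arXiv:2408.04855.
\bibitem{Hikami} S.~Hikami, Prog.\ Theor.\ Phys.\ \textbf{64}, 1425 (1980).
\bibitem{ABR} G.~Arias-Tamargo, S.~Benvenuti and D.~Rodr\'iguez-G\'omez,
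\emph{Infrared phases of 3d massless CS-QCD and large $N_f$}, arXiv:2212.04427.
\bibitem{Pisarski} R.~D.~Pisarski, Phys.\ Rev.\ Lett.\ \textbf{48}, 574 (1982).
\bibitem{KP} S.~Kapoor and S.~Prakash, \emph{Bifundamental multiscalar fixed points
in $d=3-\epsilon$}, arXiv:2112.01055.
\bibitem{BR} S.~Banerjee and \DJ.~Radi\v{c}evi\'c, \emph{Chern-Simons theory coupled
to bifundamental scalars}, arXiv:1308.2077.
\bibitem{AJM} O.~Aharony, S.~Jain and S.~Minwalla, \emph{Flows, fixed points and
duality in Chern-Simons-matter theories}, arXiv:1808.03317.
\bibitem{AFM} O.~Aharony, R.~Frumkin and J.~Mehl, \emph{Large $N$
Chern-Simons-matter fixed points with multiple flavors}, arXiv:2509.04565.
\bibitem{BK} S.~Benvenuti and H.~Khachatryan, \emph{QED's in $2{+}1$ dimensions:
complex fixed points and dualities}, arXiv:1812.01544.
\bibitem{OSW} H.~Omid, G.~W.~Semenoff and L.~C.~R.~Wijewardhana, \emph{On the light
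dilaton in the large $N$ tri-critical $O(N)$ model}, arXiv:1605.00750.
\bibitem{KSU} S.~Kvedarait\.e, T.~Steudtner and M.~Uetrecht, \emph{Revisiting the
$\phi^6$ theory in three dimensions at large $N$}, arXiv:2502.07880.
\bibitem{FILS} J.~Fr\"ohlich, R.~Israel, E.~H.~Lieb and B.~Simon, Commun.\ Math.\
Phys.\ \textbf{62}, 1 (1978).
\bibitem{BFS} D.~Brydges, J.~Fr\"ohlich and E.~Seiler, Ann.\ Phys.\ \textbf{121},
227 (1979).
\bibitem{FG} S.~Fabbri and L.~Goller, \emph{Chiral long-range order in three
Euclidean lattice Gross-Neveu models}, arXiv:2606.13075.
\bibitem{Luscher} M.~L\"uscher, Commun.\ Math.\ Phys.\ \textbf{54}, 283 (1977).
\end{thebibliography}

\end{document}
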